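# The focusing fractional Gibbs measure at the critical mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the mass-critical focusing Gibbs measure on $\mathbb T^d$ is normalizable exactly at the ground state mass, for every $d\ge1$ and $s>d/2$. This settles the case left open by Liang and Wang; it was known only for $d=s=1$. We also obtain tail asymptotics for the potential energy and find a second phase transition, with an exact critical coupling, under a quartic perturbation. The proofs use neither uniqueness nor nondegeneracy of ground states.

## 1. Introduction

### Setting

Fix $d\ge1$ and $s>d/2$. Let $\mathbb T^d=(\mathbb R/\mathbb Z)^d$, $D=\sqrt{-\Delta}$, and
$$\gamma=\frac{2s}d>1,\qquad p=2+2\gamma>4,\qquad M(u)=\|u\|_2^2,\qquad V(u)=\frac1p\|u\|_p^p .$$
Let $\mu$ be the law of
$$u(x)=\sum_{n\in\Lambda}\frac{g_n\,e^{2\pi i n\cdot x}}{(|2\pi n|^{2s}+1-\theta)^{1/2}},$$
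where all $\operatorname{Re}g_n$ and $\operatorname{Im}g_n$ are independent $N(0,1)$ variables. We treat two cases together.

* **Mean-zero case:** $\theta=1$ and $\Lambda=\mathbb Z^d\setminus\{0\}$. This is the measure of [LW], with formal density $e^{-\frac12\|D^su\|_2^2}$.
* **Massive case:** $\theta=0$ and $\Lambda=\mathbb Z^d$.

Define $K_c$ by writing the sharp Gagliardo–Nirenberg inequality on $\mathbb R^d$ as
$$V(u)\le \tfrac12\big(M(u)/K_c^2\big)^{\gamma}\|D^su\|_2^2. \tag{1}$$
Optimizers exist [BFV], and $K_c$ is the threshold $\|Q\|_{L^2(\mathbb R^d)}$ of [LW]. Put
$$Z_K=\mathbb E_\mu\big[e^{V}\mathbf 1_{\{M\le K^2\}}\big].$$

### Previous results

Extending work of Lebowitz–Rose–Speer [LRS], Bourgain [Bo] and Oh–Sosoe–Tolomeo [OST], Liang and Wang [LW] proved that $Z_K<\infty$ for $K<K_c$ and $Z_K=\infty$ for $K>K_c$. They also proved finiteness for every $K$ when $p$ is replaced by a smaller exponent, and divergence for every $K$ when it is replaced by a larger one. They left $K=K_c$ open. Greco, Li, Liang, Oh and Wang [GLLOW, §1.1] again record it as open for $s\ne1$.

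To my knowledge, all results on the torus at $K=K_c$ concern $d=s=1$.

* Oh, Sosoe and Tolomeo [OST] proved $Z_{K_c}<\infty$, using coordinates near the soliton manifold and spectral analysis of the second variation. Xian [X] proved the analogue for radial functions on the disc.
* Höfer and Nikov [HN] improved the integrability of the density beyond $L^1(\mu)$.
* Zhang, Zhao and Zong [ZZZ, Theorem 1.9] determined, in the massive case, the logarithm of the Gibbs probability of $\{V\ge t\}$ up to an error $o(\sqrt t)$.

The method of [OST] and [ZZZ] relies on knowing the set of ground states. For $s>1$, which is forced when $d\ge2$, uniqueness and nondegeneracy are not known in general.

### New results

**Theorem 1.** *For all $d\ge1$ and $s>d/2$, and in both cases, $Z_{K_c}<\infty$. Moreover, $e^V$ is integrable with respect to $\mu$ conditioned on $M=K_c^2$.*

With [LW], this completes the classification. For $r>2$ and $K>0$, the partition function $Z_{s,r,K}$ of [LW] is finite **if and only if** either $r<2+4s/d$, or $r=2+4s/d$ and $K\le K_c$.

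Let $d\rho=Z_{K_c}^{-1}e^V\mathbf 1_{\{M\le K_c^2\}}d\mu$. Set $v=K_c^2/(2\gamma)$ and $\|u\|_H^2=\|D^su\|_2^2+\|u\|_2^2$. The set of normalized ground states is
$$\mathcal Q=\{Q\in H^s(\mathbb R^d):\ \|Q\|_H^2=\|Q\|_p^p=pv\}.$$
It is nonempty and contained in $L^1$ (Section 2). With $\omega_d$ the volume of the unit ball, put
$$\kappa=\frac{\omega_d}{(2\pi)^d}\,\frac{\pi}{\sin(\pi/\gamma)},\qquad b=\inf_{Q\in\mathcal Q}\Big|\int Q\Big|^2,\qquad \beta_c=\frac{\kappa}{\sup_{Q\in\mathcal Q}\|Q\|_4^4}\in(0,\infty).$$

**Theorem 2.** *Write $t=vL^{2s}$. As $t\to\infty$,*
$$\log\rho(V\ge t)=-\kappa L^d-\theta\Big(\frac b2+o(1)\Big)L^{2s-d}+O\big(\log L+L^{2d-2s}\big).$$
*In both cases $\rho(V\ge t)\le t^Ce^{-\kappa L^d}$ for large $t$.*

In the massive case with $s\ge d$, this determines the tail up to a power of $t$. For $d=s=1$ we have $\kappa=1$, which recovers the constant of [ZZZ] and improves their error from $o(\sqrt t)$ to $O(\log t)$.

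**Theorem 3.** *Consider the massive case with any $s>d/2$, or the mean-zero case with $d/2<s<d$. For $q>2$ and $\beta>0$, the expectation*
$$\mathbb E_\mu\big[e^{V(u)+\beta\|u\|_q^q}\mathbf 1_{\{M\le K_c^2\}}\big]$$
*is finite if $q<4$ and infinite if $q>4$. For $q=4$, it is finite if $\beta<\beta_c$ and infinite if $\beta>\beta_c$.*

For the cubic–quintic NLS ($d=s=1$, massive case), $Q=3^{1/4}\operatorname{sech}^{1/2}(2x)$ up to symmetries, so $\beta_c=1/3$.

We do not decide the case $\beta=\beta_c$. Nor do we prove that $b>0$ in general, which matters for the leading order in Theorem 2 when $\theta=1$ and $s>d$.

### Method

We tilt $\mu$ by the mass and rescale to a torus of side $L$. The tilt gains a determinant of size $e^{-\kappa L^d}$. For $d=s=1$, a gain of this kind also drives [OST] and [ZZZ].

What remains is a Gaussian probability with exponent of order $L^{2s}$, which we need with an error much smaller than $L^d$. Proposition 9 achieves error $O(\log L)$, by conditioning on the field at boundedly many points. The covering step is in the spirit of [CD]. The lower bound uses a Cameron–Martin shift by a soliton, as in [LRS]. The standard Gaussian facts we use can be found in [Bog].

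## 2. Sharp inequalities on large tori

Let $\mathbb T_L=(\mathbb R/L\mathbb Z)^d$ for $L\ge1$, with Lebesgue measure. Put $\mathbb T_\infty=\mathbb R^d$ and $\Omega_L=[-L/2,L/2)^d$. Write $\langle f,g\rangle=\operatorname{Re}\int f\bar g$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Constants never depend on $L$.

Fix $0<\alpha<\min(1,s-d/2)$. Cauchy–Schwarz on the Fourier side gives, uniformly in $1\le L\le\infty$,
$$\|u\|_*:=\|u\|_\infty+\sup_{0<|x-y|\le1}\frac{|u(x)-u(y)|}{|x-y|^\alpha}\le C\|u\|_H. \tag{2}$$

**The Green function.** Let $\widehat G(\xi)=(1+|2\pi\xi|^{2s})^{-1}$. Then $\int G=1$ and
$$|G(x)|\le C\langle x\rangle^{-d-2s}. \tag{3}$$
Indeed, $G$ is bounded because $\widehat G\in L^1$. Subtract from $\widehat G$ a function in $C_c^\infty$ equal to $1$ near $0$. The derivatives of order $k$ of the remainder are $O(|\xi|^{2s-k})$. Its dyadic piece at $|\xi|\sim2^j$ therefore has inverse transform $O_N(2^{j(d+2s)}(1+2^j|x|)^{-N})$. Summing over $j\in\mathbb Z$ gives (3).

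The kernel of $(1+D^{2s})^{-1}$ on $\mathbb T_L$ is $G_L=\sum_{k\in\mathbb Z^d}G(\cdot+Lk)$, and we set $G_\infty=G$. By duality,
$$B_L:=\sup_{u\neq0}\frac{\|u\|_p^2}{\|u\|_H^2}=\sup_{f\ne0}\frac{\langle f,G_L*f\rangle}{\|f\|_{p'}^2}. \tag{4}$$

**Ground states.** On $\mathbb R^d$, the weighted AM–GM inequality and (1) give
$$\|u\|_H^2\ge(1+\gamma)\Big(\|D^su\|_2^2\,(M(u)/\gamma)^\gamma\Big)^{1/(1+\gamma)}\ge pv\,(V(u)/v)^{2/p}.$$
Equality holds exactly for optimizers of (1) with $M(u)=\gamma\|D^su\|_2^2$, and this relation can be arranged by dilation. Hence
$$B:=B_\infty=(pv)^{2/p-1},$$
and $\mathcal Q$ is the nonempty set of maximizers in (4) with $V=v$. The equality case and the Euler–Lagrange equation show that every $Q\in\mathcal Q$ satisfies
$$M(Q)=K_c^2,\qquad Q=G*(|Q|^{p-2}Q).$$
We will often use $K_c^2/2=\gamma v$ and $pv/2=(1+\gamma)v$.

The next lemma is a uniform version of a standard decay argument for solitary waves; compare [BL].

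**Lemma 4.** *Let $1\le L\le\infty$. Suppose $u=c\,G_L*(|u|^{p-2}u)$ on $\mathbb T_L$, with $0<c\le A$ and $\|u\|_H\le A$. Then there is a nonempty set $\Sigma$ of at most $N(A)$ points such that*
$$|u(x)|\le C(A)\langle\operatorname{dist}(x,\Sigma)\rangle^{-d-2s}.$$

*Proof.* Let $W$ be the $L$-periodization of $\langle x\rangle^{-d-2s}$, or this function itself if $L=\infty$. Then $W(x)\le C\langle\operatorname{dist}(x,0)\rangle^{-d-2s}$. By (3), $|G_L|*W\le C_0W$ and $\|G_L\|_1\le C_0$.

Choose $\eta>0$ with $AC_0\eta^{p-2}\le\frac12$. Let $\Sigma$ be a maximal $1$-separated subset of $\{|u|\ge\eta\}$, or any single point if that set is empty. By (2) and $\|u\|_2\le A$, we have $|\Sigma|\le N(A)$.

For $\epsilon>0$ put $w=\epsilon+\sum_{z\in\Sigma}W(\cdot-z)$. On $\{|u|\ge\eta\}$, $w$ is bounded below independently of $\epsilon$. Thus $|u|^{p-1}\le\eta^{p-2}|u|+Cw$ everywhere. By the equation, the finite number $\Theta=\sup|u|/w$ satisfies $\Theta\le\Theta/2+C$. Let $\epsilon\to0$. ∎

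In particular, every $Q\in\mathcal Q$ satisfies
$$|Q(x)|\le C_Q\langle x\rangle^{-d-2s},\qquad \int Q=\int|Q|^{p-2}Q. \tag{5}$$

**Proposition 5.** *For $L\ge1$, $B_L\le B+CL^{-d-2s}$.*

*Proof.* By (2), $B_L$ is bounded, so we may assume that $L$ is large and $B_L\ge B$. By compact embedding there is a maximizer $u$ on $\mathbb T_L$ with $\|u\|_p=1$. Put $f=|u|^{p-2}u$. Then
$$u=B_L^{-1}G_L*f,\qquad \|u\|_H^2\le B^{-1},\qquad \|f\|_{p'}=1,\qquad B_L=\langle f,G_L*f\rangle.$$

Take $\Sigma$ and $N$ from Lemma 4. In each coordinate, the projection of $\Sigma$ leaves a gap of length at least $L/N$. Choose a fundamental cube $\Omega$ whose faces pass through the midpoints of these gaps. Let $\Omega'$ be the part of $\Omega$ within distance $L/(4N)$ of $\partial\Omega$. Lemma 4 gives
$$\|f\|_{L^1(\Omega)}\le C,\qquad \|f\|_{L^1(\Omega')}\le CL^{d-(p-1)(d+2s)}\le CL^{-d-2s}.$$

If $x,y\in\Omega$ are not both in $\Omega'$, then $|x-y+Lk|\ge cL|k|$ for all $k\ne0$. In that case $|(G_L-G)(x-y)|\le CL^{-d-2s}$. In all cases $|G_L-G|\le C$. Therefore
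$$B_L\le\langle f\mathbf 1_\Omega,G*(f\mathbf 1_\Omega)\rangle_{\mathbb R^d}+CL^{-d-2s}\le B+CL^{-d-2s},$$
by (4) on $\mathbb R^d$. ∎

For $h\in H^s(\mathbb T_L)$ with $V(h)=v$ and $f=|h|^{p-2}h$, Proposition 5 gives
$$\|h-G_L*f\|_H^2=\|h\|_H^2-2pv+\langle f,G_L*f\rangle\le\|h\|_H^2-pv+C_1L^{-d-2s}. \tag{6}$$
This yields a compactness statement of concentration-compactness type.

**Lemma 6.** *Let $L_j\to\infty$ and $h_j\in H^s(\mathbb T_{L_j})$, with $V(h_j)\to v$ and $\limsup\|h_j\|_H^2\le pv$. After translations and along a subsequence, $h_j\mathbf 1_{\Omega_{L_j}}$ converges to some $Q\in\mathcal Q$ in $L^q(\mathbb R^d)$ for all $2<q<\infty$.*

*Proof.* Multiplying by constants tending to $1$, we may assume $V(h_j)=v$. Since $pv\le\|h_j\|_\infty^{p-2}M(h_j)$, we may translate so that $|h_j(0)|\ge c>0$.

Regard $h_j$ as a periodic function on $\mathbb R^d$. By (2), a subsequence converges locally uniformly and boundedly to some $Q\neq0$. By (6) and (2), $h_j-G*(|h_j|^{p-2}h_j)\to0$ uniformly. Hence $Q=G*(|Q|^{p-2}Q)$.

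Fatou's lemma gives $Q\in L^2$ and $\|Q\|_p^p\le pv$. The equation then gives $Q\in H^s$ and $\|Q\|_H^2=\|Q\|_p^p$. Now (4) forces $\|Q\|_p^p\ge pv$, so $Q\in\mathcal Q$.

Pointwise convergence and convergence of norms imply convergence in $L^p$. Interpolation with the $L^2$ and $L^\infty$ bounds gives the other exponents. ∎

We call a function on $\mathbb T_L$ *admissible* if it lies in $H^s$ and, when $\theta=1$, has mean zero.

**Corollary 7.** *Fix $0<\epsilon<1$. For large $L$, every admissible $h$ with $V(h)=v$ satisfies*
$$\|h\|_H^2\ge pv+\theta(1-\epsilon)bL^{-d}-C_1L^{-d-2s}.$$

*Proof.* If $\theta b=0$, this follows from (6). Otherwise $h$ has mean zero, and the zero Fourier mode contributes $L^{-d}|\int f|^2$ to the left side of (6).

A sequence of counterexamples with $L_j\to\infty$ would thus have $|\int f_j|^2\le(1-\epsilon)b$, and it would satisfy the hypotheses of Lemma 6. That lemma with $q=p-1$, together with (5), gives $Q\in\mathcal Q$ with $|\int Q|^2\le(1-\epsilon)b$. This contradicts the definition of $b$. ∎

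## 3. A Gaussian tail bound with polynomial loss

In this section $L\ge2$ and $R=L^s$. On $\mathbb T_L$ consider
$$X(x)=L^{-d/2}\sum_{n\in\Lambda}\sigma_ng_ne^{2\pi in\cdot x/L},\qquad \sigma_n^2=\widehat G(n/L),\qquad \phi=X/R. \tag{7}$$
The Cameron–Martin space of $X$ is the space of admissible functions, with norm $\|\cdot\|_H$.

**Lemma 8.** *There is $c_0>0$ such that $\mathbb E\,e^{c_0\|X\|_*^2}\le CL^d$. The same bound holds for every finite partial sum of (7).*

*Proof.* Take $\alpha<\alpha'<\min(1,s-d/2)$. Uniformly in $L$ and in the partial sum,
$$\mathbb E|X(x)|^2\le C,\qquad \mathbb E|X(x)-X(y)|^2\le C|x-y|^{2\alpha'}.$$
By Kolmogorov's criterion, the $C^\alpha$ norm on any ball of radius $2$ has bounded expectation. By Fernique's theorem, a small fixed multiple of its square has a bounded exponential moment. Cover $\mathbb T_L$ by $O(L^d)$ unit balls, double their radii, and bound the maximum of the exponentials by their sum. ∎

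**Proposition 9.** *Let $0\le J\le pv$. Suppose that $\frac12\|h\|_H^2\ge J$ for every admissible $h$ with $V(h)=v$. Then*
$$\mathbb P\big(V(\phi)\ge v,\ M(\phi)\le K_c^2+1\big)\le L^Ce^{-JR^2},$$
*where $C$ depends only on $d$ and $s$.*

*Proof.* Fix $A>0$ with $A^2\ge\max(K_c^2+2,\,4pv,\,pv/c_0)$. We bound the probability of the larger set
$$\mathcal O=\{V>v-R^{-2},\ M<A^2\}.$$
It is open in $L^p$, and the partial sums of (7) converge in $L^p$ in probability. So it suffices to prove a bound that is uniform over finite partial sums.

Thus let $X$ be the standard Gaussian vector in a finite-dimensional space $\mathcal H$ of admissible trigonometric polynomials. We regard $\mathcal H$ as a real Hilbert space with norm $\|\cdot\|_H$.

*Step 1: a cover by convex sets.* By Lemma 8, $\mathbb P(\|\phi\|_*>A)\le CL^de^{-JR^2}$. It remains to consider
$$\mathcal U=\{h\in\mathcal H:\ \|h\|_*\le A,\ \|h\|_2\le A\}.$$
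Let $\delta\in(0,1)$ be a constant, to be chosen in Step 2. Let $\Gamma$ be a maximal $\delta$-separated subset of $\mathbb T_L$, so that $|\Gamma|\le C_\delta L^d$.

If $h\in\mathcal U$ and $|h(z)|>2A\delta^\alpha$, then $|h|\ge A\delta^\alpha$ on the ball of radius $\delta/2$ about $z$. Since $\|h\|_2\le A$, this happens for at most $k=k(\delta)$ points $z\in\Gamma$. Hence $\mathcal U$ is covered by the compact convex sets
$$\mathcal U_S=\{h\in\mathcal U:\ |h(z)|\le2A\delta^\alpha\text{ for all }z\in\Gamma\setminus S\},\qquad S\subset\Gamma,\quad|S|\le k.$$
There are at most $L^C$ of them, so it suffices to treat one. Fix $S$ and put
$$\mathcal N=\{y\in\mathcal H:\ y(z)=0\text{ for all }z\in S\}.$$
This subspace has codimension at most $2k$.

*Step 2: the Hessian of $V$ is small along $\mathcal N$.* Let $h\in\mathcal U_S$ and $y\in\mathcal N$. Every $x$ lies within $\delta$ of some $z\in\Gamma$. If $z\in S$, then $|y(x)|\le\delta^\alpha\|y\|_*$. If $z\notin S$, then $|h(x)|\le3A\delta^\alpha$. Consequently
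$$\int|h|^{p-2}|y|^2\le\|h\|_2^2\,\sup\big(|h|^{p-4}|y|^2\big)\le A^2\max\big\{A^{p-4}\delta^{2\alpha},(3A\delta^\alpha)^{p-4}\big\}\|y\|_*^2.$$
Since $p>4$, the coefficient tends to $0$ with $\delta$. Also $V''(h)[y,y]\le(p-1)\int|h|^{p-2}|y|^2$. By Taylor's formula and the convexity of $\mathcal U_S$, we can fix $\delta=\delta(d,s)$ so that
$$V(h+y)\le V(h)+V'(h)y+\frac{c_0}p\|y\|_*^2\qquad\text{whenever }h,\,h+y\in\mathcal U_S,\ y\in\mathcal N. \tag{8}$$

*Step 3: a nonnegative energy.* Define a smoothed minimum by
$$\psi(r)=-\frac{J}{vR^2}\log\big(e^{-R^2r}+e^{-R^2v}\big).$$
It is smooth and concave, $0\le\psi'\le p$, and
$$\frac Jv\min(r,v)-pR^{-2}\le\psi(r)\le\frac Jv\min(r,v).$$
By the hypothesis and homogeneity,
$$\tfrac12\|h\|_H^2\ge J\,(V(h)/v)^{2/p}\ge J\min(V(h)/v,1).$$
Thus $\mathcal E(h):=\frac12\|h\|_H^2-\psi(V(h))$ is nonnegative on $\mathcal H$.

Consider a nonempty fibre $\mathcal U_S\cap(h_0+\mathcal N)$, with $h_0\in\mathcal N^\perp$. Let $h_*$ minimize $\mathcal E$ on it. The fibre is convex, so $\mathcal E'(h_*)y\ge0$ for each of its points $h_*+y$. By the concavity of $\psi$ and (8),
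$$\mathcal E(h_*+y)\ge\mathcal E(h_*)+\mathcal E'(h_*)y+\tfrac12\|y\|_H^2-c_0\|y\|_*^2\ge\tfrac12\|y\|_H^2-c_0\|y\|_*^2. \tag{9}$$

*Step 4: integration.* Let $P$ be the orthogonal projection onto $\mathcal N$, and $P^\perp=1-P$. By (9), for every fibre,
$$\Big(\frac{R^2}{2\pi}\Big)^{\frac{\dim\mathcal N}2}\int_{\text{fibre}}e^{-R^2\mathcal E}\le\mathbb E\,e^{c_0\|PX\|_*^2}\le\mathbb E\,e^{c_0\|X\|_*^2}\le CL^d.$$
The second inequality is Jensen's, since $PX=\mathbb E[X\mid PX]$. Now integrate over the ball $\|h_0\|_H\le A$ in $\mathcal N^\perp$, which has dimension at most $2k$. This gives
$$\mathbb E\Big[e^{R^2\psi(V(\phi))};\ \phi\in\mathcal U_S,\ \|P^\perp\phi\|_H\le A\Big]\le CR^{2k}L^d.$$
On $\mathcal O$ we have $R^2\psi(V)\ge JR^2-2p$. Finally, $\mathbb E\,e^{\|P^\perp X\|_H^2/4}\le2^k$, so
$$\mathbb P(\|P^\perp\phi\|_H>A)\le2^ke^{-A^2R^2/4}\le2^ke^{-JR^2}.$$
Together these bounds give $\mathbb P(\phi\in\mathcal O\cap\mathcal U_S)\le L^Ce^{-JR^2}$. ∎

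## 4. The upper bound and Theorem 1

For $u$ on $\mathbb T^d$, define $u^L(x)=L^{-d/2}u(x/L)$ on $\mathbb T_L$. With $R=L^s$,
$$M(u)=M(u^L),\qquad V(u)=R^2V(u^L),\qquad \|u\|_q^q=L^{d(q/2-1)}\|u^L\|_q^q.$$
Multiplying $\mu$ by $e^{-(R^2-1+\theta)M/2}$ and normalizing replaces the symbol $|2\pi n|^{2s}+1-\theta$ by $|2\pi n|^{2s}+R^2$. Under the new measure, $u^L$ has the law of $\phi$ in (7). Thus, for measurable $F\ge0$,
$$\mathbb E_\mu F(u^L)=\Pi_L\,\mathbb E\big[e^{(R^2-1+\theta)M(\phi)/2}F(\phi)\big],\qquad \Pi_L=\prod_{n\in\Lambda}\frac{|2\pi n|^{2s}+1-\theta}{|2\pi n|^{2s}+L^{2s}}\le1. \tag{10}$$

By Poisson summation and (3),
$$\tau_L:=\sum_{n\in\Lambda}\sigma_n^2=L^dG_L(0)-\theta=G(0)L^d+O(1).$$
Moreover,
$$-\frac{\mathrm d}{\mathrm dL}\log\Pi_L=\frac{2s}L\tau_L,\qquad G(0)=\frac{\omega_d}{(2\pi)^d}\int_0^\infty\frac{\mathrm dr}{1+r^\gamma}=\frac\kappa\gamma.$$
Integrating in $L$ gives
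$$\log\Pi_L=-\kappa L^d+O(\log L). \tag{11}$$

Fix $0<\epsilon<1$ and let $t=vL^{2s}$ be large. On $\{M\le K_c^2+1/t\}$, the exponential weight in (10) is at most $Ce^{\gamma t}$. By Corollary 7, Proposition 9 applies with
$$JR^2=(1+\gamma)t+\tfrac12\theta(1-\epsilon)bL^{2s-d}-\tfrac12C_1L^{-d}.$$
Combining this with (10) and (11), we obtain
$$\mu\big(V\ge t,\ M\le K_c^2+1/t\big)\le t^C\exp\Big(-t-\kappa L^d-\tfrac12\theta(1-\epsilon)bL^{2s-d}\Big). \tag{12}$$

**Proof of Theorem 1.** Since $L^d=(t/v)^{1/\gamma}$, (12) gives
$$Z_{K_c}\le C+C\sum_{t\in\mathbb N}t^Ce^{-\kappa(t/v)^{1/\gamma}}<\infty.$$

For the second assertion, fix $n_0\ne0$. Write $u=u_r:=u'+\sqrt r\,e^{i\vartheta}e^{2\pi in_0\cdot x}$, where $u'$ contains the other modes. Here $u'$, $r$ and $\vartheta$ are independent, and $r$ has an exponential density $ce^{-cr}$. Put $r_0=K_c^2-M(u')$.

The conditioned measure is the weak limit of $\mu(\,\cdot\mid K_c^2\le M\le K_c^2+\eta)$ as $\eta\downarrow0$. By dominated convergence, it is a constant multiple of
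$$\nu(E)=\mathbb E\big[ce^{-cr_0};\ r_0\ge0,\ u_{r_0}\in E\big].$$
If $0\le r_0\le r\le r_0+t^{-2}$, then $\|u_r-u_{r_0}\|_p\le1/t$. So for large $t$, $V(u_{r_0})\ge t$ implies $V(u_r)\ge t-1$. Averaging over such $r$ gives
$$\nu(V\ge t)\le Ct^2\,\mu\big(V\ge t-1,\ M\le K_c^2+t^{-2}\big).$$
By (12), $\int e^V\mathrm d\nu<\infty$. ∎

## 5. The lower bound and Theorem 2

Put $\Delta_L=L^{d-2s}+\theta L^{-d}$, which decreases to $0$.

**Proposition 10.** *Fix $Q\in\mathcal Q$. For large $L$ there is an event $E_L\subset\{M\le K_c^2\}$ such that*
$$\log\mathbb E_\mu[e^V;E_L]\ge-\kappa L^d-\frac\theta2\Big|\int Q\Big|^2L^{2s-d}-C\big(\log L+L^{2s}\Delta_L^2\big).$$
*On $E_L$ we have $V(u)\ge vL^{2s}(1-C\Delta_L)$. For each finite $q>2$, $\|u^L\|_q\to\|Q\|_q$ uniformly on $E_L$. The constants may depend on $Q$.*

*Proof.* *The profile.* Let $F=|Q|^{p-2}Q$, and let $Q_L,F_L$ be the $L$-periodizations of $Q,F$. By (5), on $\Omega_L$ they differ from $Q,F$ by $O(L^{-d-2s})$. Also $Q_L=G_L*F_L$, so $\|Q_L\|_H^2=\langle F_L,Q_L\rangle$. Using (5) again, up to errors $O(L^{-d-2s})$ we have
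$$M(Q_L)=K_c^2,\qquad \|Q_L\|_H^2=pv,\qquad V(Q_L)=v,\qquad \int_{\mathbb T_L}|Q_L|^{p-2}Q_L=\int Q.$$
The function $U=Q_L-\theta L^{-d}\int Q$ is admissible. Put $m=\theta L^{-d}|\int Q|^2$. By orthogonality and the convexity of $V$,
$$M(U)=K_c^2-m+O(R^{-2}),\quad \|U\|_H^2=pv-m+O(R^{-2}),\quad V(U)\ge v-m-CR^{-2}. \tag{13}$$

*The fluctuation.* The Wiener integral $\langle U,X\rangle_H$ and the variables $\langle U,X\rangle$ and $V'(U)X$ are jointly Gaussian and centred, with bounded variances. They are the image of a standard Gaussian vector in $\mathbb R^3$ under a matrix of bounded norm. Hence all three are at most $R^{-1}$ in absolute value with probability at least $cR^{-3}$.

By Lemma 8, $\mathbb P(\|X\|_\infty>\log L)$ decays faster than any power of $L$. So does $\mathbb P(M(X)>C_2L^d)$ for large $C_2$, because
$$\mathbb E\,e^{M(X)/4}=\prod_n(1-\sigma_n^2/2)^{-1}\le e^{\tau_L}.$$
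By the pigeonhole principle, there is an integer $0\le j\le C_2L^d$ such that the set $\mathcal G$ of $\phi$ satisfying
$$|\langle U,\phi\rangle_H|,\ |\langle U,\phi\rangle|,\ |V'(U)\phi|\le R^{-2},\qquad \|\phi\|_\infty\le\frac{\log L}R,\qquad j\le R^2M(\phi)\le j+1$$
has probability at least $L^{-C}$.

*The shift.* Define $\zeta>0$ by $\zeta^2M(U)=K_c^2-(j+5)R^{-2}$. By (13), $\zeta^2=1+O(\Delta_L)$. Put $h=\zeta U$ and $E_L=\{u:\ u^L\in h+\mathcal G\}$. For $\phi\in\mathcal G$ and large $L$,
$$K_c^2-9R^{-2}\le M(h+\phi)\le K_c^2,\qquad V(h+\phi)\ge\zeta^p(v-m)-CR^{-2},$$
where the last inequality uses convexity. Also $\|\phi\|_q\le L^{d/q-s}\log L\to0$ and $\|h\|_q\to\|Q\|_q$. This proves the pointwise assertions on $E_L$.

By (10) and the Cameron–Martin formula,
$$\mathbb E_\mu[e^V;E_L]\ge c\,\Pi_L\,\mathbb E\Big[e^{R^2\left(V(h+\phi)+\frac12M(h+\phi)-\frac12\|h\|_H^2-\langle h,\phi\rangle_H\right)};\ \phi\in\mathcal G\Big].$$
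On $\mathcal G$, the expression in parentheses is at least
$$\zeta^p(v-m)+\gamma v-\frac{\zeta^2}2(pv-m)-CR^{-2}=-\frac m2+O(\Delta_L^2+R^{-2}).$$
Here we used that $\zeta^p+\gamma-\frac p2\zeta^2$ vanishes to second order at $\zeta=1$, and that $m=O(\Delta_L)$. The claim follows from (11) and $\mathbb P(\phi\in\mathcal G)\ge L^{-C}$. ∎

**Proof of Theorem 2.** For the upper bound, apply (12) to each term of
$$Z_{K_c}\,\rho(V\ge t)\le\sum_{j\ge0}e^{t+j+1}\mu\big(V\ge t+j,\ M\le K_c^2\big).$$
Summation costs only a power of $t$. So, for each $\epsilon\in(0,1)$ and large $t$,
$$\rho(V\ge t)\le t^C\exp\Big(-\kappa L^d-\tfrac12\theta(1-\epsilon)bL^{2s-d}\Big).$$

For the lower bound, choose $Q\in\mathcal Q$ with $|\int Q|^2\le b+\epsilon$. Apply Proposition 10 at the scale $L'=L(1+C'\Delta_L)$, with $C'$ so large that $E_{L'}\subset\{V\ge t\}$. We have $L'/L\to1$ and
$$(L')^d=L^d+O(L^{2d-2s}+1),\qquad L^{2s}\Delta_L^2\le2L^{2d-2s}+2\theta L^{2s-2d}.$$
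Since $L^{2s-2d}=o(L^{2s-d})$ and $\epsilon$ is arbitrary, the theorem follows. ∎

## 6. Proof of Theorem 3

**Divergence.** Under the hypotheses, $\theta L^{2s-d}=o(L^d)$. For each $Q\in\mathcal Q$, Proposition 10 bounds the expectation from below by
$$\exp\Big(\beta\big(\|Q\|_q^q-o(1)\big)L^{d(q/2-1)}-(\kappa+o(1))L^d\Big).$$
This tends to infinity if $q>4$. For a suitable $Q$, it also does so if $q=4$ and $\beta>\beta_c$.

**Finiteness.** For $q<4$ we have $|z|^q\le\epsilon|z|^4+C_\epsilon$, so it suffices to treat $q=4$ and $\beta<\beta_c$. Let $m_4=\sup_{Q\in\mathcal Q}\|Q\|_4^4$, and choose $\epsilon>0$ with $\beta(m_4+2\epsilon)<\kappa$. By Lemma 6, there is $\eta>0$ such that, for large $L$ and $h\in H^s(\mathbb T_L)$,
$$|V(h)-v|\le\eta,\quad\|h\|_H^2\le pv+2\eta\quad\Longrightarrow\quad\|h\|_4^4\le m_4+\epsilon. \tag{14}$$

We use Borell's isoperimetric inequality: if a set has Gaussian measure at least $\frac12$, then its enlargement by the Cameron–Martin ball of radius $r$ has measure at least $1-e^{-r^2/2}$. Apply it to $\{\|X\|_\infty\le\log L\}$. Outside an event of probability at most $e^{-(pv/2+\eta)R^2}$, we can write
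$$\phi=h+w,\qquad\|h\|_H^2\le pv+2\eta,\qquad\|w\|_\infty\le R^{-1}\log L.$$
The norms $\|w\|_4$ and $\|w\|_p$ tend to $0$ uniformly. So for large $L$, (14) gives
$$\mathbb P\big(v\le V(\phi)\le v+R^{-2},\ \|\phi\|_4^4>m_4+2\epsilon\big)\le e^{-(pv/2+\eta)R^2}. \tag{15}$$

Let $t=vL^{2s}$ be a large integer, and put $A_t=\{t\le V<t+1,\ M\le K_c^2\}$. On $A_t$, interpolation between $L^2$ and $L^p$ gives $\|u\|_4^4=L^d\|u^L\|_4^4\le CL^d$.

By (10) and (15), the part of $A_t$ where $\|u^L\|_4^4>m_4+2\epsilon$ has $\mu$-measure at most $e^{-t-\eta L^{2s}}$. On the rest of $A_t$ we use (12). Altogether,
$$\mathbb E_\mu\big[e^{V+\beta\|u\|_4^4};A_t\big]\le e^{CL^d-\eta L^{2s}}+t^Ce^{-(\kappa-\beta(m_4+2\epsilon))L^d}.$$
Since $2s>d$, this is summable in $t$. The integrand is bounded where $V$ is bounded, so the expectation is finite. ∎
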